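# Geodesics in expanding impulsive gravitational waves as limits of Robinson–Trautman sandwich waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the impulsive limit of Robinson–Trautman type *N* vacuum waves with any cosmological constant. We prove that the geodesics of sandwich waves of thickness $\lambda$ converge to the $C^1$ geodesics of Penrose's expanding impulse. The error is $O(\lambda)$ for causal geodesics and $O(\sqrt\lambda)$ in general, and both rates are optimal. The discontinuous transformation to the continuous form of the metric is obtained as a limit of smooth coordinate changes. This gives a meaning to the metric with profile $f(\xi)\delta(u)$, which contains $\delta^2$. Its warp is the time-one flow of $f$, and not $Z+f$ as the formal calculation suggests. We also prove uniqueness and stability of geodesics for waves with an arbitrary bounded measurable profile.

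## I. Introduction

Penrose [1] obtained spherical impulsive waves by gluing two flat regions along a null cone with a holomorphic warp $h$. Continuous coordinates for these spacetimes are due to Nutku and Penrose [2] and Hogan [3]. The waves are expected to be impulsive limits of Robinson–Trautman solutions of type *N*, and Podolský and Griffiths [4] gave a transformation relating the two descriptions. That relation is formal: the transformation is discontinuous, and the Robinson–Trautman metric contains the square of the Dirac $\delta$.

The motion of test particles has therefore been studied in the continuous form. Podolský and Steinbauer [5] found the geodesics in a flat background, assuming them to be $C^1$ across the impulse. The formulae were extended to any cosmological constant $\Lambda$ in [6] and applied to configurations of strings in [7]. Podolský, Sämann, Steinbauer and Švarc [8] then proved that the geodesic equation of the continuous metric has unique $C^1$ solutions in Filippov's sense.

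These works do not show that such curves approximate the motion in a smooth wave of short duration, and both [5] and [8] leave open the justification of the discontinuous transformation. The corresponding problems are solved for nonexpanding waves [9–11]. For expanding waves, explicit sandwich models of a snapping string are known [12,13], but to our knowledge there is no convergence theorem.

Here we solve both problems, for all $\Lambda$ and every holomorphic warp, away from the vertex of the cone and the singularities of the warp. We use coordinates that Nutku [14] introduced for shock waves, extended to $\Lambda\ne0$ in [4]. The key observation is that, in a null frame adapted to these coordinates, the geodesic equation contains no derivative of the profile with respect to retarded time.

In Sec. II we describe the spacetimes. In Sec. III we prove that geodesics are unique and stable for every bounded measurable profile, which goes beyond the isolated impulses of [8]. We also determine the rate of convergence in the impulsive limit, including for geodesics that graze the wave. The $C^1$ matching of [5] follows as a consequence of the smooth theory. In Sec. IV we construct the transformation. In Sec. V we treat the profile $f(\xi)\delta(u)$, correct the relation between $f$ and $h$ stated in [4,5,8], and use the snapping string to show that the rates are optimal.

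## II. Expanding impulsive and sandwich waves

Put $k=\Lambda/6$ and fix $\epsilon\in\{-1,0,1\}$. Let $h$ be holomorphic with $h'\neq0$ on a domain $D\subset\mathbb C$. We assume that

$$p=1+\epsilon Z\bar Z,\qquad P_+=\frac{1+\epsilon h\bar h}{|h'|}$$

are positive on $D$. The continuous form of the impulsive wave is [2–4]

$$\hat g=\frac{2\left|(V/p)\,dZ+U\Theta(U)\,p\,\bar H_+\,d\bar Z\right|^2+2\,dU\,dV-2\epsilon\,dU^2}{\Omega^2}.\tag{2.1}$$

Here $V>0$, $\Omega=1+kU(V-\epsilon U)$, $\Theta$ is the step function, and $H_+=\frac12\{h;Z\}$ is half the Schwarzian derivative of $h$. The region $U>0$ lies in front of the wave.

The Robinson–Trautman type *N* vacuum metrics, in the coordinates of García Díaz and Plebański [15,4], are

$$g=2\frac{r^2}{\psi^2}|d\xi-f\,du|^2+2\,du\,dr-(2\epsilon-rQ-2kr^2)\,du^2,\tag{2.2}$$

where $f(\xi,u)$ is holomorphic in $\xi$, $\psi=1+\epsilon\xi\bar\xi$, and $Q=f_\xi+\bar f_{\bar\xi}-2\epsilon(\bar\xi f+\xi\bar f)/\psi$. For $f=0$ this is the background of constant curvature.

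We need one known fact about (2.1); see [4] or [8, Sec. 2]. Near the cone $U=0$, there are explicit local isometries $\chi^\pm$ from the two sides $\pm U\ge0$ to the two sides $\pm u\geq0$ of the background. The first is

$$\chi^-:\quad u=\int_0^U\frac{ds}{1-k\epsilon s^2},\qquad r=\frac V\Omega,\qquad \xi=Z .$$

The second is obtained by first replacing $(U,V,Z)$ by the functions $(U_{inv},V_{inv},Z_{inv})$ of [5, Sec. II]. On the cone they give Penrose's junction conditions,

$$\chi^-=(0,\,V,\,Z),\qquad \chi^+=(0,\,VP_+/p,\,h(Z)).\tag{2.3}$$

The *discontinuous transformation* $\chi$ equals $\chi^\pm$ for $\pm U>0$.

Now substitute in (2.2)

$$\xi=F(\zeta,u),\qquad r=\rho P,\qquad F_u=f(F,u),\qquad P=\frac{1+\epsilon F\bar F}{|F_\zeta|},\tag{2.4}$$

with $F$ holomorphic in $\zeta$. Then $d\xi-f\,du=F_\zeta\,d\zeta$ and $Q=-2(\log P)_u$, so the terms containing $P_u$ cancel. The result is Nutku's form [14,4],

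$$g=2\rho^2d\zeta\,d\bar\zeta+2P\,du\,d\rho+2\rho\,(P_\zeta d\zeta+P_{\bar\zeta}d\bar\zeta)\,du+2(k\rho^2P^2-\epsilon)\,du^2 .\tag{2.5}$$

The function $P$ satisfies

$$PP_{\zeta\bar\zeta}-P_\zeta P_{\bar\zeta}=\epsilon,\qquad P_{\zeta\zeta}=-HP,\tag{2.6}$$

where $H=\frac12\{F;\zeta\}$. The first equation alone already implies that $H=-P_{\zeta\zeta}/P$ is holomorphic. Only $P$ enters (2.5), so $F$ may be multivalued if $P$ is not.

By a *profile* we mean a positive Borel function $P$ on $D\times\mathbb R$ such that $\log P$ is locally bounded and, for every $u$, $P(\cdot,u)$ is a smooth solution of the first equation in (2.6). A family of profiles is *bounded* if the local bounds on $\log P$ are uniform. Since $(\log P)_{\zeta\bar\zeta}=\epsilon/P^2$, interior elliptic estimates then give uniform local bounds on all derivatives in $\zeta$ and $\bar\zeta$.

A *sandwich family* for $h$ consists of smooth functions $F_\lambda(\zeta,u)$, $0<\lambda\le1$, holomorphic and locally univalent in $\zeta$, such that

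$$F_\lambda=\zeta\quad(u\le-\lambda),\qquad F_\lambda=h(\zeta)\quad(u\ge\lambda),\tag{2.7}$$

and $F_\lambda$ and $\log P_\lambda$ are locally bounded uniformly in $\lambda$. Nothing is assumed about the size of $u$-derivatives. The associated metrics $g_\lambda$ are smooth exact vacuum solutions. The limiting profile is

$$P_0=p\quad(u\le0),\qquad P_0=P_+\quad(u>0).$$

Every warp admits such a family locally. On a small disc around $\zeta_0$, take

$$F_\lambda=(1-s)\zeta_0+s\,h(\zeta_0)+\int_{\zeta_0}^{\zeta}(h')^s,$$

where $s(u)$ increases smoothly from $0$ to $1$ in the layer $|u|\le\lambda$.

Finally, compose $\chi^-$ with the inverse of (2.4) for $F=\zeta$, and $\chi^+$ with the local inverse for $F=h$. By (2.3), both compositions send a point of the cone to

$$(u,\rho,\zeta)=(0,V/p,Z).\tag{2.8}$$

They therefore join to a homeomorphism $\Psi$ near the cone. On each side, $\Psi$ is an isometry from (2.1) to (2.5) with profile $P_0$.

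## III. Geodesic motion in Robinson–Trautman waves

### A. The geodesic equation

Let $P$ first be smooth. A dot denotes the derivative with respect to an affine parameter $\tau$. We describe the velocity by its null frame components

$$a=P\dot u,\qquad m=\rho\dot\zeta+P_{\bar\zeta}\dot u,\qquad b=\dot\rho-(P_{\zeta\bar\zeta}-k\rho^2P)\dot u .\tag{3.1}$$

By (2.5) and (2.6), the Lagrangian is $L=\frac12g_{\mu\nu}\dot x^\mu\dot x^\nu=|m|^2+ab$. Variation of $\rho$ gives the equation for $\dot a$ below. Variation of $\bar\zeta$ gives

$$\frac{d}{d\tau}(\rho m)=\dot u\left[\bar mP_{\bar\zeta\bar\zeta}+mP_{\zeta\bar\zeta}+(b+k\rho^2a)P_{\bar\zeta}-aP_{\zeta\bar\zeta\bar\zeta}\right].$$

Here we insert $P_{\bar\zeta\bar\zeta}=-\bar HP$, $P_{\zeta\bar\zeta\bar\zeta}=-\bar HP_\zeta$ and (3.1). Conservation of $L$ then determines $\dot b$ for $a\neq0$, and the formula extends to $a=0$ by continuity of the geodesic spray. We obtain

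$$\begin{aligned}
\dot u&=a/P,\\
\dot\zeta&=(m-aP_{\bar\zeta}/P)/\rho,\\
\dot\rho&=b+a\,(P_{\zeta\bar\zeta}/P-k\rho^2),\\
\dot a&=2\,\mathrm{Re}(\bar m\dot\zeta)+2k\rho a^2,\\
\dot m&=-(b+k\rho^2a)\dot\zeta-\bar Ha\dot{\bar\zeta}+2k\rho am,\\
\dot b&=2\,\mathrm{Re}\big[(Hm+k\rho^2\bar m)\dot\zeta\big]-2k\rho\,(2|m|^2+ab),
\end{aligned}\tag{3.2}$$

where $\dot\zeta$ on the right stands for the expression in the second line.

*No $u$-derivative of $P$ occurs in (3.2).* The system therefore makes sense for every profile. We write it as $\dot z=G(z)$, with $z=(u,y)$ and $y=(\rho,\zeta,a,m,b)$. A *geodesic* is a locally Lipschitz curve, with $\rho>0$ and $\zeta\in D$, that satisfies (3.2) almost everywhere. The quantity $L$ is constant along it, and it is called causal if $L\le0$.

Fix a compact set $K$ in phase space and a time $T$. Positive constants $c,C$ depend only on $K$, $T$, $k$ and the bounds on the profiles, and $A\asymp B$ means $cB\le A\le CB$. Put

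$$n=|a|+|m|^2 .$$

On $K$, the field $G$ is bounded, and Lipschitz in $y$ uniformly in $u$. Moreover,

$$\begin{gathered}
\dot u/a\asymp1,\qquad \dot a=2|m|^2/\rho+\kappa a\quad\text{with }|\kappa|\le C,\\
|\dot m|\le C(|a|+|m|),\qquad |G-G^0|\le Cn .
\end{gathered}\tag{3.3}$$

Here $G^0$ is the smooth field, independent of the profile, defined by $\dot u=\dot b=0$, $\dot\rho=b$, $\dot\zeta=m/\rho$, $\dot a=2|m|^2/\rho$ and $\dot m=-bm/\rho$.

**Lemma.** *Let $z:[0,T]\to K$ be a geodesic and $n_0=n(0)$. If $n_0=0$, then $z$ is a null generator: $a=m=0$, and $u,\zeta,b$ are constant. If $n_0>0$, the following hold.*

*(i) $n\asymp n_0$.*

*(ii) The function $a$ has at most one zero. It is negative before that zero and positive after it.*

*(iii) The time during which $u$ lies in a Borel set $E$ is at most $C(|E|/n_0)^{1/2}$. For causal geodesics it is at most $C|E|/n_0$.*

*(iv) If $a(\tau_1)=-\alpha\le0$, then $u(\tau)\ge u(\tau_1)-C\alpha^2/n_0$ for all $\tau\ge\tau_1$.*

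*Proof.* From (3.3) we get $|\dot n|\le Cn$, which gives the first assertion and (i). Put $\hat a=a\exp(-\int_0^\tau\kappa)$. Then $\dot{\hat a}\ge c|m|^2$, so

$$\dot{\hat a}\ge0,\qquad \dot{\hat a}+|\hat a|\ge cn_0 .\tag{3.4}$$

Thus $\hat a$ is nondecreasing and cannot vanish on an interval. This proves (ii).

For $\eta>0$, integrate (3.4) over the interval where $|\hat a|\le\eta$. Its length is then at most $C\eta/n_0$. Outside this interval $|\dot u|\ge c\eta$, and $u$ has at most two monotone branches. The time spent in $E$ is therefore at most $C\eta/n_0+C|E|/\eta$, and optimizing $\eta$ gives the first bound in (iii). If $L\le0$, then $|m|^2\le|ab|\le C|a|$. Hence $|\dot u|\asymp n_0$, which gives the second bound.

While $a<0$, multiplying (3.4) by $|\hat a|$ gives $cn_0|\hat a|\le-\frac12\frac{d}{d\tau}\hat a^2+\hat a^2$. Integration from $\tau_1$ yields $n_0\int|\hat a|\,d\tau\le C\alpha^2$, which is (iv). ∎

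Apart from the causal bound, this proof used only (3.3).

### B. Waves with an arbitrary bounded profile

**Theorem 1.** *For every profile $P$ and all initial data there is a unique maximal geodesic $z$. Suppose that $z$ exists on $[0,T]$. Let $P_j$ be a bounded sequence of profiles converging to $P$ in $L^1_{\rm loc}(D\times\mathbb R)$, and let $z_j$ be geodesics of $P_j$ with $z_j(0)\to z(0)$. Then $z_j$ exists on $[0,T]$ for large $j$, and $z_j\to z$ uniformly.*

*Proof.* The system is invariant under a change of sign of $(\tau,a,m,b)$, so it suffices to work forward in time.

*Uniqueness.* If $n_0=0$, this follows from the Lemma. If $a(0)\ne0$, we take $u$ as the independent variable. The resulting equation is measurable in $u$ and Lipschitz in the unknowns, so Gronwall's inequality applies.

It remains to treat $a(0)=0$, $m(0)\ne0$. Shift $u$ so that $u(0)=0$. For small $\tau>0$ we have $a\asymp\tau$ and $u\asymp\tau^2$, where the constants may now depend on $m(0)$. Thus $s=a^2\asymp u$. With $w=(\tau,\rho,\zeta,m,b)$, the system becomes

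$$\frac{dw}{du}=\frac{\mathcal A(u,w,\sqrt s)}{\sqrt s},\qquad \frac{ds}{du}=\mathcal B(u,w,\sqrt s),$$

where $\mathcal A$ and $\mathcal B$ are bounded and Lipschitz in their last two arguments.

Let square brackets denote the difference between two solutions, and put

$$M(u)=\sup_{0<v\le u}\big(\,|[w](v)|+|[s](v)|/v\,\big)<\infty .$$

For $v\le u$ we have $|[\sqrt s]|\le CM\sqrt v$ and $|[1/\sqrt s]|\le CM/\sqrt v$. Integrating the first equation gives $|[w](v)|\le CM\sqrt v$. Integrating the second then gives $|[s](v)|\le CMv^{3/2}$. Hence $M(u)\le C\sqrt u\,M(u)$, so $M=0$ for small $u$.

*Passage to the limit.* Let $\|\cdot\|$ be the supremum over $y$ followed by the $L^1$ norm in $u$, both over a compact range containing $K$. Suppose that fields $G_j$ satisfy the bounds above uniformly and that $\|G_j-G\|\to0$. Let $z_j:[0,T]\to K$ be solutions for $G_j$. They are uniformly Lipschitz, so a subsequence converges uniformly to a curve $z_*$. We show that $z_*$ solves $\dot z=G(z)$.

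If $n(z_*(0))=0$, then (3.3) and (i) show that $z_*$ is a null generator, and hence a solution. Otherwise, by (iii), each $u_j$ spends a time at most $C|E|^{1/2}$ in a set $E$, with $C$ independent of $j$. The same holds for $u_*$: use Fatou's lemma for open $E$, and then outer regularity.

For a bounded function $\varphi\geq0$, splitting at the level $\varphi=\|\varphi\|_{L^1}^{1/3}$ now gives

$$\int_0^T\varphi(u_j)\,d\tau\le C\|\varphi\|_{L^1}^{1/3},$$

and likewise for $u_*$, where $C$ also depends on $\sup\varphi$. Let $G'$ be a mollification of $G$ in $u$. Since $G'(z_j)\to G'(z_*)$ uniformly,

$$\limsup_j\int_0^T|G_j(z_j)-G(z_*)|\,d\tau\le C\|G-G'\|^{1/3}.$$

The right side can be made arbitrarily small, so $z_*$ is a solution.

*Existence and stability.* Mollifications of $G$ in $u$ are smooth and retain (3.3). Using them as the $G_j$ proves local existence.

For the profiles $P_j$, interpolation between the $L^1$ convergence and the uniform bounds on $\zeta$-derivatives gives $\|G_j-G\|\to0$. Stop $z_j$ at its first exit from a compact neighbourhood of $z([0,T])$. By uniqueness, every subsequential limit agrees with $z$. Hence there is no exit for large $j$, and the whole sequence converges. ∎

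### C. The impulsive limit

We first identify the geodesics of $P_0$. Use $\Psi$ to assign frame components $(a,m,b)$ to a vector $X$ at a point of the cone in (2.1). *The two sides give the same components.*

For $X$ tangent to the cone, this follows from (2.8), because $a=0$, $m=\rho\,d\zeta(X)$ and $b=d\rho(X)$. For transversal $X$ we have $a\ne0$, and the components are fixed by

$$a=g(X,\partial_\rho),\qquad \rho m=g(X,\partial_{\bar\zeta}),\qquad 2|m|^2+2ab=g(X,X).$$

These scalar products agree on both sides because (2.1) is continuous.

Continuity of $z$ is therefore equivalent to $C^1$ regularity in the coordinates $(U,V,Z)$. By the Lemma, a geodesic other than a generator meets the cone only at isolated times. Thus the geodesics of $P_0$ are exactly the $C^1$ geodesics of [5,6,8].

The refraction law says simply that $(\rho,\zeta,a,m,b)$ is continuous. With $\sigma=P_+/p$, it gives in the background coordinates on the two sides

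$$\begin{gathered}
\xi^+=h(\xi^-),\qquad r^+=\sigma r^-,\qquad \dot u^+=\dot u^-/\sigma,\\
\dot\xi^+=h'\Big(\dot\xi^--\frac{p^2\dot u^-}{r^-}\,(\log\sigma)_{\bar\zeta}\Big).
\end{gathered}\tag{3.5}$$

For transversal geodesics, $\dot r^+$ follows from the normalization.

**Theorem 2.** *Fix a sandwich family, a compact set $K$ and a time $T$. There are $C$ and $\lambda_0$ such that the following holds for $\lambda<\lambda_0$. If $z:[0,T]\to K$ is a geodesic of $P_0$, then the geodesic $z_\lambda$ of $g_\lambda$ with $z_\lambda(0)=z(0)$ exists on $[0,T]$, and*

$$\sup_{[0,T]}|z_\lambda-z|\le\begin{cases}C\lambda&\text{if }z\text{ is causal},\\ C\sqrt\lambda&\text{in all cases.}\end{cases}\tag{3.6}$$

*For a spacelike geodesic that meets the impulse only transversally, the error is also $O(\lambda)$, with a constant depending on the geodesic.*

The constant in (3.6) stays bounded as $z$ approaches a generator or becomes tangent to the cone. For data given outside the layer, $z_\lambda(0)=z(0)$ means equality of position and velocity.

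*Proof.* We estimate $z_\lambda$ as long as it stays in a fixed compact neighbourhood of $K$. The estimate then shows that it cannot leave this neighbourhood for small $\lambda$. Generators do not depend on the profile, so we assume $n_0>0$.

Call a time *good* if $u$ and $u_\lambda$ are both $\ge\lambda$ or both $\le-\lambda$. Let $B$ be the set of all other times. At good times the two curves obey the same smooth equation. At times in $B$, (3.3) and (i) bound the difference of the right sides by $C|z_\lambda-z|+Cn_0$. Gronwall's inequality gives

$$|z_\lambda-z|(\tau)\le Cn_0\,|B\cap[0,\tau]| .\tag{3.7}$$

We claim that

$$\min(|u|,|u_\lambda|)\le C\lambda\quad\text{on }B.\tag{3.8}$$

Let $\tau_1$ be the first time at which $|u|\le\lambda$. The curves coincide until then. Here and below, if a time that we define does not occur before $T$, nothing further needs to be proved.

Observe that (3.8) holds on any interval where both $u$ and $u_\lambda$ are $\geq-C\lambda$, since on $B$ one of them is less than $\lambda$. By (ii), this settles the case $a(\tau_1)\ge0$. By (iv), it also settles the case $a(\tau_1)=-\alpha<0$ with $\alpha^2\le A\lambda n_0$, where $A$ is a constant chosen below.

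Suppose then that $\alpha^2>A\lambda n_0$. We follow the curves into the region $u<-\lambda$ and out again.

*Entry.* Since $|\dot a|\le Cn_0$, both $u$ and $u_\lambda$ decrease at speed $\asymp\alpha$ for a time $c\alpha/n_0$. Choose $A$ so large that this time suffices to cross the layer. Both are then $\le-\lambda$ at a time $\tau_2$ with $\tau_2-\tau_1\le C\lambda/\alpha$. On $[\tau_1,\tau_2]$ both remain within $C\lambda$ of zero, so (3.8) holds there.

*Passage behind the wave.* Let $\tau_3$ be the infimum of the times in $B$ after $\tau_2$. At $\tau_3$, one of the curves returns to $u=-\lambda$ with $a\ge0$. By (iv), during $[\tau_1,\tau_3]$ its $u$-coordinate has stayed in an interval of length $2\lambda+C\alpha^2/n_0\le C\alpha^2/n_0$. Hence (iii) gives

$$\tau_3-\tau_1\le C\alpha/n_0 .$$

By (3.7), $|z_\lambda-z|\le Cn_0\lambda/\alpha$ on $[\tau_2,\tau_3]$. The same bound holds there for $|\dot u_\lambda-\dot u|$, since $\dot u=a/p$ for both curves. Therefore

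$$|u_\lambda-u|(\tau_3)\le C\lambda+C\,\frac{\alpha}{n_0}\,\frac{n_0\lambda}{\alpha}\le C\lambda .$$

*Exit.* At $\tau_3$ both curves thus have $u\ge-C\lambda$ and $a\ge-Cn_0\lambda/\alpha$. By (ii) and (iv), neither can subsequently descend by more than $Cn_0\lambda^2/\alpha^2\le C\lambda$. This completes the proof of (3.8).

Now apply (iii) to both curves with $E=[-C\lambda,C\lambda]$. We get $|B|\le C(\lambda/n_0)^{1/2}$ in general, and $|B|\le C\lambda/n_0$ in the causal case. Inserting these bounds in (3.7) proves (3.6).

Finally, suppose that $a\ne0$ whenever $z$ meets the cone. By (3.6) and (3.8), $|a|$ and $|a_\lambda|$ are then bounded away from zero on $B$ for small $\lambda$. Hence $|B|=O(\lambda)$. ∎

## IV. The discontinuous transformation

For *pp*-waves, Kunzinger and Steinbauer [9] regularized the transformation by using a family of null geodesics as coordinate lines. It was suggested in [5] that the geodesics with constant $Z$ should play this role for expanding waves. We now carry this out. Put $W=V-\epsilon U$.

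**Theorem 3.** *Fix a sandwich family and a compact piece $\Sigma$ of the cone, with $V>0$ and $Z\in D$. There are a neighbourhood $N$ of $\Sigma$, independent of $\lambda$, and for small $\lambda$ smooth embeddings $\Phi_\lambda:(U,V,Z)\mapsto(u,\rho,\zeta)$ of $N$, with the following properties.*

*(a) The vacuum metrics $\hat g_\lambda=\Phi_\lambda^*g_\lambda$ converge to (2.1), with*

$$|\hat g_\lambda-\hat g|\le C\lambda,\qquad |\partial\hat g_\lambda|\le C\quad\text{on }N.$$

*The convergence is smooth away from $U=0$, and the Riemann tensors converge in distributions.*

*(b) We have $|\Phi_\lambda-\Psi|\le C\lambda$. The corresponding transformations to the coordinates of (2.2),*

$$\chi_\lambda=(u,\,\rho P_\lambda,\,F_\lambda)\circ\Phi_\lambda,$$

*are uniformly bounded local diffeomorphisms. They converge to $\chi$ locally uniformly off $U=0$, and hence in distributions.*

*(c) On compact subsets of $N$, the geodesics of Theorem 2 converge in $C^1$ in the coordinates $(U,V,Z)$, at the rates stated there.*

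*Proof.* In (2.1) we have $2\,dU\,dV-2\epsilon\,dU^2=2\,dU\,dW$. Thus $W$ has the null gradient $\Omega^2\partial_U$, where $\partial_U$ is taken at fixed $W$ and $Z$. The curves on which

$$q=(W,\mathrm{Re}\,Z,\mathrm{Im}\,Z)$$

is constant are therefore $C^1$ null geodesics, with affine parameter

$$\tau=\frac{U}{1+kUW}.$$

Near the cone, $(\tau,q)$ and $(U,V,Z)$ are smoothly related, so we may work with $(\tau,q)$. The range of $q$ will be a compact neighbourhood of its range on $\Sigma$, which we shrink when necessary.

By Sec. III C, $\Psi$ maps these curves to geodesics of $P_0$. From $\chi^-$ and (3.1), their data at $u=0$ are

$$Y\equiv(\tau,\rho,\zeta,a,m,b)=\big(0,\;W/p,\;Z,\;p,\;\epsilon Z,\;-\epsilon^2|Z|^2/p\big).$$

Since $a=p>0$, we can use $u$ as the parameter. System (3.2) becomes

$$\frac{dY}{du}=J_\lambda(u,Y).\tag{4.1}$$

Near these data, $J_\lambda$ and all its $Y$-derivatives are bounded uniformly in $\lambda$. Moreover, $J_\lambda=J_0$ for $|u|\ge\lambda$.

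Let $Y_0(u,q)$ be the solution for $P_0$, on a small interval $|u|\le u_*$. Let $Y_\lambda(u,q)$ be the solution for $P_\lambda$ that agrees with $Y_0$ for $u\le-\lambda$. Apply Gronwall's inequality to (4.1) and to its variational equations. It shows that $Y_\lambda$ exists on $|u|\le u_*$ for small $\lambda$, and that for each $j\geq0$

$$\partial_q^jY_\lambda\ \text{is uniformly Lipschitz in }(u,q),\qquad |\partial_q^j(Y_\lambda-Y_0)|\le C_j\lambda .\tag{4.2}$$

Since $\partial_u\tau_\lambda=P_\lambda/a\asymp1$, the equation $\tau=\tau_\lambda(u,q)$ has a solution $u=u_\lambda(\tau,q)$ for $|\tau|\le\tau_*$, with $\tau_*$ independent of $\lambda$. This solution is uniformly Lipschitz, and $u_\lambda-u_0=O(\lambda)$. Define

$$\Phi_\lambda(\tau,q)=\big(u,\rho_\lambda(u,q),\zeta_\lambda(u,q)\big)\Big|_{u=u_\lambda(\tau,q)} .\tag{4.3}$$

For fixed $u$, the map $q\mapsto(\rho_\lambda,\zeta_\lambda)$ differs from the diffeomorphism $q\mapsto(W/p,Z)$ by $O(u_*+\lambda)$ in $C^1$. After decreasing $u_*$ and $\tau_*$, it is therefore an embedding. Hence $\Phi_\lambda$ is a uniformly bi-Lipschitz embedding of a fixed neighbourhood $N$, and it is smooth for $\lambda>0$.

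By construction $\Phi_0=\Psi$, so (4.2) gives $|\Phi_\lambda-\Psi|\le C\lambda$. The rest of (b) follows from (2.4) and (2.7).

To compute the metric, we find the frame components (3.1) of the new coordinate vectors. Differentiating (4.3) gives

$$\begin{aligned}
\partial_\tau&\mapsto(a,m,b),\\
\partial_{q^i}&\mapsto\big(0,\;\rho\,\partial_{q^i}\zeta_\lambda,\;\partial_{q^i}\rho_\lambda\big)-(\partial_{q^i}\tau_\lambda)\,(a,m,b).
\end{aligned}\tag{4.4}$$

The derivatives on the right are taken at fixed $u$, and everything is evaluated on $Y_\lambda$ at $u=u_\lambda(\tau,q)$.

*Neither $P_\lambda$ nor any $u$-derivative appears in (4.4).* By (4.2), the matrix $e_\lambda$ formed by these components is uniformly Lipschitz, and $e_\lambda-e_0=O(\lambda)$. The metric is the constant quadratic form $2|m|^2+2ab$ evaluated on $e_\lambda$. For $\lambda=0$ it equals $\hat g$, since $\Psi$ is an isometry on both sides. This proves the two estimates in (a).

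Off the layer, (4.1) is a fixed smooth equation, so the convergence is smooth away from $U=0$. The Christoffel symbols are thus bounded and converge almost everywhere, hence in $L^2(N)$. Convergence of the curvature $\partial\Gamma+\Gamma\Gamma$ in distributions follows, as in [16].

Finally, in the coordinates $(\tau,q)$ a geodesic has position $\Phi_\lambda^{-1}(u,\rho,\zeta)$ and velocity $e_\lambda^{-1}(a,m,b)$. Both $\Phi_\lambda^{-1}$ and $e_\lambda^{-1}$ are uniformly Lipschitz and converge at the rate $O(\lambda)$. Thus (c) follows from Theorem 2. ∎

## V. Distributional profiles and the snapping cosmic string

### A. The profile $f(\xi)\delta(u)$

Let $f(\xi)$ be holomorphic, and let $\phi_s$ be its flow:

$$\partial_s\phi_s=f(\phi_s),\qquad\phi_0(\zeta)=\zeta .$$

Let $\delta_\lambda$ be any smooth functions with support in $[-\lambda,\lambda]$ and unit integral, whose primitives $\Theta_\lambda(u)=\int_{-\infty}^u\delta_\lambda$ take values in a fixed compact interval $S$. We assume that for $s\in S$ the flow exists on $D$ and satisfies $1+\epsilon|\phi_s|^2>0$.

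Insert $f(\xi)\delta_\lambda(u)$ into (2.2). Where $f\neq0$, the coefficient $g_{uu}$ has no distributional limit, because $\int\delta_\lambda^2\ge1/(2\lambda)$. However, (2.4) is solved by $F_\lambda=\phi_{\Theta_\lambda(u)}$, and this is a sandwich family. Theorems 2 and 3 therefore apply.

**Corollary.** *For every such choice of $\delta_\lambda$, the metrics (2.2) and their geodesics converge, in the sense of Theorems 2 and 3, to the Penrose wave (2.1) with*

$$h=\phi_1,\qquad H_+(Z)=\frac12\int_0^1f'''(\phi_s(Z))\,\phi_s'(Z)^2\,ds .\tag{5.1}$$

The formula for $H_+$ follows from the chain rule for the Schwarzian derivative, which gives $\partial_s\{\phi_s;Z\}=f'''(\phi_s)\,\phi_s'^{\,2}$.

The formal calculation in [4,5,8] gives $h=Z+f(Z)$ instead. This agrees with (5.1) only to first order in $f$, because $\xi$ changes by a finite amount while the pulse acts. The appearance of the flow is familiar for ordinary differential equations with rough driving terms [17].

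The difference affects the curvature. For $f=\mu\xi^2$, with $\mu$ constant, every sandwich wave has constant curvature, since the Weyl tensor is proportional to $f'''$ [4]. Accordingly, (5.1) gives $h=Z/(1-\mu Z)$ and $H_+=0$. The formal relation would predict a wave of amplitude $H_+=-3\mu^2/(1+2\mu Z)^2$.

If the profile is not a product, its distributional limit does not determine the wave. On a small disc, apply four consecutive unit pulses inside the layer, with profiles $t$, $t\xi^4$, $-t$ and $-t\xi^4$, where $t$ is small and fixed. Then $f_\lambda\to0$ in distributions. Composing the four flows nevertheless gives

$$h=Z+4t^2Z^3+O(t^3),\qquad H_+=12t^2+O(t^3)\ne0 .$$

Theorem 1 also covers profiles of the form $f(\xi)\,\vartheta'(u)$, where $\vartheta$ is any Borel function with values in $S$. One takes $F=\phi_{\vartheta(u)}$. Mollifying $\vartheta$ gives smooth vacuum spacetimes, whose geodesics converge to a limit independent of the mollifier. Examples include a dense set of impulses with summable strengths, and a wave supported on a Cantor set.

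### B. The snapping string

For $f=(\log\gamma)\,\xi\log\xi$ with $0<\gamma<1$, equation (5.1) gives

$$h=Z^\gamma,\qquad H_+=\frac{1-\gamma^2}{4Z^2}.$$

This is the snapping string with deficit angle $2\pi(1-\gamma)$, in agreement with the explicit model of [13].

As a check on (3.5), take $\Lambda=0$ and $\epsilon=1$. On either side, $u=(R-t)/\sqrt2$ in terms of the Minkowski radius $R$ and time $t$. On the equator $|Z|=1$ we have $\sigma=1/\gamma$ and $\sigma_{\bar\zeta}=0$. A particle at rest there in front of the wave therefore moves radially behind it, with $\dot t-\dot R=1/\gamma$. Together with $\dot t^2-\dot R^2=1$, this gives

$$\dot R=-\frac{1-\gamma^2}{2\gamma},$$

which is the value found for the contracting ring in [5].

The same spacetime shows that *both exponents in (3.6) are optimal*. Let $\epsilon\in\{0,1\}$, let $\Lambda$ be arbitrary, and take $F_\lambda=\zeta^{\gamma_\lambda(u)}$. Choose $\gamma_\lambda$ equal to $1$ for $u\le\lambda/2$ and decreasing smoothly to $\gamma$ at $u=\lambda$. Then $H_\lambda=(1-\gamma_\lambda^2)/(4\zeta^2)$.

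Consider first the grazing spacelike data

$$u=a=b=0,\qquad\rho=\zeta=m=1 .$$

Both geodesics have $u\asymp\tau^2$ for small $\tau$. By (3.2), each satisfies $\dot b=2H(1,u)-2k+O(\tau)$ with its own function $H$. For the impulse, $H=H_+$ when $\tau>0$. For the sandwich wave, $H_\lambda(1,u_\lambda)\le H_+(1)$ always, and $H_\lambda=0$ for $\tau\le c\sqrt\lambda$.

At a time $C\sqrt\lambda$ both curves have left the layer, and

$$b-b_\lambda\ge2H_+(1)\,c\sqrt\lambda-O(\lambda).$$

Afterwards they obey the same smooth equation, so a difference of order $\sqrt\lambda$ persists.

For timelike data with $u=0$, $\zeta=1$ and $a>0$, note that $P_+(1)=p(1)/\gamma\neq p(1)$. The velocities $\dot u$ and $\dot u_\lambda$ therefore differ by an amount bounded away from zero for a time $c\lambda$. Hence $|u-u_\lambda|$ reaches order $\lambda$.

## VI. Concluding remarks

We have shown that the continuous and the distributional forms of an expanding impulsive wave arise from one family of smooth vacuum spacetimes, written in two coordinate systems. The geodesics, the curvature and the transformation between these systems all converge. For a given warp, the limit does not depend on the shape of the sandwich wave, and no algebra of generalized functions is needed.

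The boundedness assumption on the profiles cannot simply be dropped. For $\epsilon=\Lambda=0$ and $P=P(u)$, a geodesic with $m=0$ has constant $a$. It crosses the layer in the affine time $|a|^{-1}\int_{-\lambda}^{\lambda}P\,du$, which need not tend to zero if $P$ is unbounded.

All our estimates hold on compact sets that avoid $\rho=0$ and the singularities of the warp. They make no assertion about geodesics that reach the vertex of the cone or hit a string.
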